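\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ko}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\standing}[1]{\medskip\begin{center}
  \fbox{\begin{minipage}{11cm}\smallskip\emph{#1}\smallskip\end{minipage}}
  \end{center}\medskip}

\begin{document}

\title[Triple-Point Defectivity]{Triple-Point Defective Surfaces of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\pp^r$ be a smooth surface embedded by a complete linear
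series $|L|$, on which a general triple point does not impose the expected
number of conditions. Chiantini and Markwig proved that $S$ is a scroll if
$L-K$ is ample and base-point-free and $(L-K)^2>16$. We show that $S$ is a
scroll or a Roth surface whenever $L^2<\lfloor r^2/4\rfloor$, provided that
$q(S)\le (r+1)/2$ or that $L-K$ lies in the positive cone. As a
consequence, the bound on $(L-K)^2$ can be deleted from their theorem if
$r\geq 19$ or $p_g\geq 2$, and for $r\geq 33$ it is enough to assume that
$L-K$ is nef and big.
\end{abstract}

\maketitle

\section{Introduction}

In all that follows $S$ is a smooth complex projective surface with
canonical class $K$, and $L$ is a \emph{very ample} divisor class on $S$.
We set
\[
  r=\dim|L|,\qquad d=L^2,\qquad \chi=\chi(\ko_S)=1-q+p_g,
\]
and we view $S$ as a linearly normal surface of degree $d$ in $\pp^r$.

A point of multiplicity three should impose six conditions on $|L|$.
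Deciding when this fails at a general point is the first interpolation
problem beyond double points.

\begin{definition}
The pair $(S,L)$ is \emph{triple-point defective} if
\[
  \dim|L-3p|>\max\{-1,r-6\}\quad\text{for $p\in S$ general.}
\]
\end{definition}

This can happen only for $r\geq5$ (Lemma \ref{lem:A2}). Three kinds of
examples are relevant here.

\begin{example}\label{ex:three}
Let $r\geq 5$.

(a) We call $S$ a \emph{scroll} if it is a $\pp^1$-bundle over a curve
whose fibres are embedded as lines. Equivalently, $S$ is covered by lines.
The second derivative along the ruling imposes no condition, so a scroll is
triple-point defective. By B\'ezout, each curve in $|L-3p|$ contains the
line through $p$ at least twice.

(b) We call $S$ a \emph{Roth surface} if it lies on the cone over a
rational normal curve of degree $r-2$ with vertex a line $\ell$, and
$\ell\subset S$ (see \cite[Def.~3.1]{Ili98}). The hyperplanes through
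$\ell$ that have threefold contact with this curve at a given point form a
$\pp^{r-5}$. Hence a Roth surface is triple-point defective.

(c) For distinct $a_0,\dots,a_5\in\C$ the Kummer surface
\[
  \sum x_i^2=\sum a_ix_i^2=\sum a_i^2x_i^2=0\quad\text{in }\pp^5
\]
is triple-point defective, by a result of Dye (see \cite{Dye82},
\cite{Mez17}). It is neither a scroll nor a Roth surface. Here $L-K=L$ is
very ample, $(L-K)^2=8$ and $p_g=1$.
\end{example}

Chiantini and Markwig proved in \cite{CM09}, continuing \cite{CM07}, that a
triple-point defective surface is a scroll if $L-K$ is ample and
base-point-free and $(L-K)^2>16$. The last inequality makes a certain rank
two bundle Bogomolov unstable. Our aim is to replace it by a condition on
the degree of $S$, which also allows $(L-K)^2$ to be small or negative.

We say that $L-K$ is \emph{positive} if $(L-K)^2>0$ and $L\cdot(L-K)>0$.
This holds, for instance, if $L-K$ is nef and big. The main result of the
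paper reads as follows.

\begin{theorem}\label{thm:degree}
Let $L$ be very ample with $r\geq5$ and
\[
  d<\left\lfloor r^2/4\right\rfloor .
\]
Assume that $2q\leq r+1$, or that $L-K$ is positive. Then $(S,L)$ is
triple-point defective if and only if $S$ is a scroll or a Roth surface.
\end{theorem}

For regular surfaces the theorem thus asks nothing of $L-K$. When $L-K$ is
positive, the degree condition fails only in a bounded range, and we obtain
a statement in which the bound $(L-K)^2>16$ has disappeared.

\begin{theorem}\label{thm:nobound}
Let $L$ be very ample and let $(S,L)$ be triple-point defective.
\begin{enumerate}
\item[(a)] If $L-K$ is ample and base-point-free, and if $r\geq19$ or
  $p_g\geq2$, then $S$ is a scroll.
\item[(b)] If $L-K$ is nef and big and $r\geq33$, then $S$ is a scroll.
\item[(c)] If $L-K$ is positive and $r\geq33$, then $S$ is a scroll or a
  Roth surface fibred in conics.
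\end{enumerate}
Apart from scrolls and Roth surfaces, the triple-point defective pairs with
$L-K$ positive form a bounded family.
\end{theorem}

The pairs with $L-K$ ample and base-point-free and $(L-K)^2\leq16$ do not
themselves form a bounded family. One sees this from cyclic triple planes,
with $L-K$ the pull-back of a line.

\begin{remark}\label{rem:scope}
For $r\geq5$ the hypotheses of \cite{CM09} imply those of Theorem
\ref{thm:degree}, except possibly when $\chi=0$ and $r\leq11$ (Remark
\ref{rem:compare}). The Kummer surface shows that some lower bound on $r$
is needed in Theorem \ref{thm:nobound}, and that $p_g\geq2$ cannot be
weakened to $p_g\geq1$. We do not claim that $19$ and $33$ are optimal, and
we have not been able to classify the remaining bounded family. The
sharpness of $\lfloor r^2/4\rfloor$ is discussed in Remark \ref{rem:sharp}.
\end{remark}

The proof does not use Bogomolov instability. We start from the classical
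fact that the sections of a defective $L$ solve a \emph{Laplace equation}
(see \cite{Seg07}, \cite{GH79}). It follows that a point of multiplicity
$m$ imposes at most $2m-1$ conditions, so some hyperplane sections have
multiplicity about $r/2$ at a general point. If $d$ is small, this forces a
fibration on $S$. Producing fibrations by differentiating very singular
divisors with respect to the point is an idea familiar from Seshadri
constants (see \cite{EKL95}, \cite{Nak03}). We then show that the tangent
lines to the fibres all meet one curve. In classical language, a Laplace
transform of $S$ degenerates to a curve. The main step is Proposition
\ref{prop:line}, which says that for a \emph{smooth} surface this curve is
a line.

Defective surfaces whose general triple-point section has a triple
component lie on developable scrolls in planes. We refer to
\cite[Sec.~2]{CM09} for this case and its history. Developable scrolls and
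Roth surfaces also occur in the work of Hernandez Gomez and Russo
\cite{HR26} on surfaces of tangent degree at least two. We do not use these
results.

As in \cite{CM09}, there is an application to Segre's conjecture, which
predicts that special linear systems in the plane are non-reduced.

\begin{corollary}
Let $S$ be a blow-up of $\pp^2$ and let $L=nH-\sum m_iE_i$ be very ample,
with $r\geq5$ and $n^2-\sum m_i^2<\lfloor r^2/4\rfloor$. If a general
triple point $p$ imposes fewer than six conditions on $|L|$, then every
curve in $|L-3p|$ has a multiple component through $p$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:degree} applies since $q=0$. The multiple component is
exhibited in Example \ref{ex:three}(a) and in Lemma \ref{lem:roth}.
\end{proof}

If $L$ is non-special here, then $d=2r+K\cdot L$ and
$(L-K)^2=2r-K\cdot L+K^2$. So $(L-K)^2>16$ requires $r$ to grow linearly
with $K\cdot L$, whereas our condition holds as soon as
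$(r-4)^2>4K\cdot L+17$.

\smallskip
Section \ref{sec:roth} records the invariants of Roth surfaces. In Section
\ref{sec:laplace} we set up the Laplace equation, and in Section
\ref{sec:fibration} we construct the fibration and bound the genus of its
base. Section \ref{sec:line} treats tangent lines meeting a curve. The
theorems are proved in Section \ref{sec:proofs}.

\section{Roth Surfaces}\label{sec:roth}

Let $S\subset\pp^r$, $r\geq5$, be a Roth surface. The cone containing it is
resolved by a $\pp^2$-bundle over $\pp^1$, with hyperplane class $H$, fibre
class $F$ and canonical class $-3H+(r-4)F$. By \cite[Thm.~3.8]{Ili98}, $S$
is the isomorphic image of a smooth divisor in $|eH+F|$ for some $e\geq1$,
and every $e\geq1$ occurs. Thus $S$ is fibred in plane curves of degree
$e$, and for $e=1$ it is a scroll.

\begin{lemma}\label{lem:roth}
Let $e\geq2$. Then $L-K$ is not nef, and it is positive if and only if
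$e=2$. For $p$ general, every curve in $|L-3p|$ contains the fibre through
$p$ three times.
\end{lemma}

\begin{proof}
We have $d=e(r-2)+1$ and $L\sim\ell+(r-2)F$, so $\ell\cdot F=e$. Adjunction
gives $L-K=(4-e)L-(r-3)F$. Therefore
\[
  (L-K)\cdot\ell=4-e(r-2)<0 .
\]
If $e\geq4$, then $(L-K)\cdot F\leq0$, which by the Hodge Index Theorem is
impossible for a positive class. If $e=3$, then $(L-K)^2=13-3r<0$. If
$e=2$, then $(L-K)^2=12$ and $L\cdot(L-K)=2r$.

Finally, $|L-3p|$ contains $\ell+3F_p+|(r-5)F|$, where $F_p$ is the fibre
through $p$. Both systems have dimension $r-5$, by Lemma \ref{lem:A2}
below.
\end{proof}

\section{The Laplace Equation}\label{sec:laplace}

\standing{For the rest of the paper, Section \ref{sec:line} excepted,
$(S,L)$ is triple-point defective.}

Put $V=H^0(S,L)$, and let $V_j(p)\subseteq V$ be the space of sections of
multiplicity at least $j$ at $p$. We work on a small analytic open set $U$
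on which all $\dim V_j(p)$ are constant, and we shrink $U$ whenever
convenient. After choosing coordinates and a trivialisation of $L$ on $U$,
we identify
\[
  A_j=A_j(p)=V_j(p)/V_{j+1}(p)
\]
with a space of binary forms of degree $j$, the \emph{leading forms}. Since
$L$ is very ample, $\dim A_0=1$ and $\dim A_1=2$.

Let $s_p\in V_j(p)$ depend holomorphically on $p=(p_1,p_2)$. Write
$s_p(x)=\sum_{k\geq j}\varphi_k(p;x-p)$, with $\varphi_k(p;X)$ homogeneous
of degree $k$ in $X$. Differentiating with respect to $p_i$ we find that
\begin{equation}\label{eq:diff}
  \frac{\partial s_p}{\partial p_i}\in V_{j-1}(p),
  \quad\text{with class }-\frac{\partial\varphi_j}{\partial X_i}
  \text{ in }A_{j-1}.
\end{equation}
In particular, the partial derivatives of a form in $A_j$ lie in $A_{j-1}$.
This is a well-known property of fundamental forms (see \cite{GH79}).

\begin{lemma}\label{lem:A2}
We have $\dim A_2=2$, $r\geq5$ and $\dim|L-3p|=r-5$.
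\end{lemma}

\begin{proof}
Defectivity means that $V_3(p)\neq0$ and $\dim A_2\leq2$. By
\eqref{eq:diff}, both $A_3$ and $A_2$ are then non-zero. Suppose that
$\dim A_2=1$. A cubic in $A_3$ has proportional partial derivatives and is
therefore a cube, so $A_2$ is spanned by a square. Since $A_2$ is the
second fundamental form, the Gauss map of $S$ is then not generically
finite. But the Gauss map of a smooth non-linear projective variety is
finite (see \cite[Ch.~I]{Zak93}). Hence $\dim A_2=2$, and the non-zero
space $V_3(p)$ has codimension five in $V$.
\end{proof}

Thus $V$ is annihilated on $U$ by a second order differential operator $D$
with nowhere vanishing symbol. According to the rank of the symbol, there
are coordinates $u,v$ in which $D$, up to a unit, has one of the forms
\begin{align}
  D&=\partial_v^2+\alpha\partial_u+\beta\partial_v+\gamma
     &&\text{(\emph{parabolic case})},\label{eq:par}\\
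  D&=\partial_u\partial_v+\alpha\partial_u+\beta\partial_v+\gamma
     &&\text{(\emph{hyperbolic case})},\label{eq:hyp}
\end{align}
with $\alpha,\beta,\gamma$ holomorphic. When speaking of leading forms at
$p$, we centre the coordinates at $p$. Then $A_2=\langle u^2,uv\rangle$ in
the parabolic case and $A_2=\langle u^2,v^2\rangle$ in the hyperbolic case.

If $p$ is an isolated common zero of $s,s'\in V$, then their local
intersection number satisfies
\begin{equation}\label{eq:bezout}
  I_p(s,s')\leq d .
\end{equation}
Indeed, a general small perturbation of $(s,s')$ in $V\times V$ has $d$
simple common zeros, and $I_p(s,s')$ of them lie near $p$.

\begin{lemma}\label{lem:parabolic}
Suppose that $D$ is parabolic and that $S$ is not a scroll. Then no
non-zero section of $L$ vanishes on a general arc $u=\text{const}$, and
$d\geq\binom r2$.
\end{lemma}

\begin{proof}
If $\alpha\equiv0$, then $V$ restricts on each arc $u=\text{const}$ to
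solutions of an ordinary differential equation of order two. The arcs then
lie on lines, and $S$ is a scroll. So we may assume that $\alpha$ has no
zero on $U$.

Centre the coordinates at a point $p$, and rescale $u$ so that
$\alpha(p)=-1$. Give $v$ weight one and $u$ weight two. The part of lowest
weight of a non-zero $s\in V$ is annihilated by $\partial_v^2-\partial_u$.
A polynomial solution of this equation is determined by its restriction to
$u=0$. Hence the solutions of weight $j$ are the multiples of the
polynomial $h_j$ defined by
\[
  \sum_{j\geq0}h_j(u,v)\frac{\tau^j}{j!}=\exp(\tau v+\tau^2u).
\]
As $h_j(0,v)=v^j$, the lowest weight of $s$ equals the vanishing order of
$s|_{u=0}$ at $p$. This proves the first claim.

The Wronskian of $V|_{u=0}$ is therefore not identically zero. So for $p$
general on the arc the vanishing orders are $0,1,\dots,r$, and there are
$s,s'\in V$ whose parts of lowest weight are $h_r$ and $h_{r-1}$. These are
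coprime, because $h_{j+1}=vh_j+2ju\,h_{j-1}$, $h_0=1$ and $u\nmid h_j$. The
substitution $u=w^2$ doubles $I_p(s,s')$, and it turns $h_r,h_{r-1}$ into
coprime forms of degrees $r$ and $r-1$. Thus $I_p(s,s')=\binom r2$, and we
conclude by \eqref{eq:bezout}.
\end{proof}

\section{The Fibration}\label{sec:fibration}

By a fibration we mean a morphism with connected fibres onto a smooth
curve.

\begin{proposition}\label{prop:fibration}
Suppose that $S$ is not a scroll and that $d<\lfloor r^2/4\rfloor$. Then
$D$ is hyperbolic, and there are a fibration $f:S\to B$ and an integer
$a\geq4$ with $2a\geq r+2$ such that:
\begin{enumerate}
\item after possibly exchanging $u$ and $v$, the map $f|_U$ depends on $u$
  only;
\item $L-aF$ is linearly equivalent to an effective divisor for some smooth
  fibre $F$;
\item $L\cdot F\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\binom r2\geq\lfloor r^2/4\rfloor$, Lemma \ref{lem:parabolic} shows
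that $D$ is hyperbolic. Leading forms are then annihilated by
$\partial_u\partial_v$, so $A_j\subseteq\langle u^j,v^j\rangle$. By
\eqref{eq:diff} and Lemma \ref{lem:A2} there are integers $a\geq b\geq2$
such that $\dim A_j$ is two for $1\leq j\leq b$, one for $b<j\leq a$, and
zero for $j>a$. Adding the dimensions gives $a+b=r$.

Suppose that $a\leq b+1$. Take $0\neq s\in V_a(p)$. By symmetry we may
assume that its leading form is not divisible by $v$. Take $s'\in V_b(p)$
with leading form $v^b$. Then $I_p(s,s')=ab=\lfloor r^2/4\rfloor$,
contradicting \eqref{eq:bezout}. Hence $a\geq b+2$, which gives $a\geq4$
and $2a\geq r+2$.

Now $\dim A_{a-1}=1$, so a generator $\lambda u^a+\mu v^a$ of $A_a$ has
proportional partial derivatives. Thus $\lambda\mu=0$, and we may assume
that $A_a=\langle u^a\rangle$ on all of $U$. Let $s_p$ be a holomorphic
generator of the line $V_a(p)$. By \eqref{eq:diff}, its derivative with
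respect to the $v$-coordinate of $p$ lies again in $V_a(p)$. So $V_a(p)$ is
constant along each arc $u=\text{const}$, and its generator vanishes to
order $a$ at every point of the arc. The arc therefore lies on an
irreducible algebraic curve $F$ with $|L-aF|\neq\emptyset$.

In this way we obtain uncountably many curves $F$. Uncountably many of them
belong to one irreducible algebraic family, so these are nef. If they had
$F^2\geq1$, we would get
\[
  d\geq a\,L\cdot F\geq a^2F^2>r^2/4 .
\]
Thus $F^2=0$, and the family consists of the fibres of a fibration $f$. As
$f$ is constant on uncountably many arcs $u=\text{const}$, we have
$\partial_vf=0$. Finally $v^2\in A_2$, so some section of $L$ vanishes to
order exactly two at a point of $F$. Hence $F$ is not a line.
\end{proof}

We next bound the genus of $B$. From here on we write $M=L-K$. If $M$ is
positive, then $h^2(L)=h^0(-M)=0$, and Riemann--Roch gives
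\begin{equation}\label{eq:rr}
  r+1\geq\chi+\tfrac12L\cdot M .
\end{equation}
We will combine this with the identity
\begin{equation}\label{eq:d}
  d=K^2+2L\cdot M-M^2 .
\end{equation}

\begin{lemma}\label{lem:genus}
Suppose that $M$ is positive, and let $f:S\to B$ be a fibration whose
fibres have degree $e=L\cdot F\geq2$. Then $r+1>\frac73\,(g(B)-1)$.
\end{lemma}

\begin{proof}
Put $k=g(B)-1$. We may assume that $k>0$. Let $g$ be the genus of a general
fibre.

\underline{1st Case:} $g=0$. Then $\chi=-k$ and $K^2\leq-8k$, so
\eqref{eq:d} gives $d<2L\cdot M-8k$. The Hurwitz formula for a smooth
hyperplane section mapping to $B$ yields
\[
  4k\leq2ek\leq d+K\cdot L=2d-L\cdot M<3L\cdot M-16k .
\]
Thus $L\cdot M>\frac{20}3k$, and \eqref{eq:rr} gives $r+1>\frac73k$.

\underline{2nd Case:} $g\geq1$. We use two standard facts about such
fibrations: $\chi\geq(g-1)k$, and the relative canonical class of the
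relatively minimal model is nef (see \cite{Bea82} for $g\geq2$ and
\cite[III.18, V.12]{BHPV04} for $g=1$). The second fact implies
$K\cdot L\geq2ek$.

By the Hodge Index Theorem, $m=M\cdot F=e-2g+2$ is positive. By the same
theorem the class $mL-eM$, being orthogonal to $F$, has non-positive
square. Since $M^2>0$, this gives
\[
  2e\,L\cdot M>md=m(K\cdot L+L\cdot M)\geq m(2ek+L\cdot M).
\]
As $0<m\leq e$, we deduce that
\[
  \tfrac12L\cdot M>\frac{em}{2e-m}\,k\geq\frac m2\,k .
\]
If $g=1$, then $m=e\geq3$, and \eqref{eq:rr} gives $r+1>ek\geq3k$. If
$g\geq2$, then \eqref{eq:rr} gives $r+1>(g-1+\frac m2)k=\frac e2k$. In this
case $e\geq5$: for $g\geq3$ because $e>2g-2$, and for $g=2$ because $L|_F$
is very ample.
\end{proof}

\section{Tangent Lines Meeting a Curve}\label{sec:line}

This section uses neither defectivity nor linear normality. We denote by
$\T_pS\subset\pp^r$ the embedded tangent plane at $p$.

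\begin{proposition}\label{prop:line}
Let $S\subset\pp^r$, $r\geq3$, be a smooth non-degenerate surface, and let
$\xi:S\dashrightarrow\Gamma$ be a dominant rational map onto a curve
$\Gamma\subset\pp^r$. Suppose that for $p\in S$ general
\begin{enumerate}
\item $\xi(p)\in\T_pS$, and
\item the line joining $p$ and $\xi(p)$ is not tangent at $p$ to the fibre
  of $\xi$.
\end{enumerate}
Then $\Gamma$ is a line.
\end{proposition}

\begin{proof}
We will estimate the degree of the normal sheaf of a fibre of $\xi$ in two
ways.

Let $\nu:X\to S$ be a sequence of blow-ups such that
$\widetilde\xi=\xi\circ\nu$ is a morphism. By continuity,
\begin{equation}\label{eq:tangent}
  \widetilde\xi(x)\in\T_{\nu(x)}S\quad\text{for all }x\in X .
\end{equation}
Let $y_0\in\Gamma$ be a general point, $v$ a local parameter of $\Gamma$ at
$y_0$, and $G$ a component of $\widetilde\xi^{-1}(y_0)$. Then
$\widetilde\xi$ is smooth along $G$, the curve $G$ is not exceptional, and
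every exceptional curve meeting $G$ dominates $\Gamma$. Let $N$ be the
cokernel of $T_G\to\nu^*T_S|_G$ modulo torsion. It is a line bundle on $G$.

\smallskip
\underline{1st Step:} \emph{A lower bound for $\deg N$.} Through the Euler
sequence, a vector representing $y_0$ defines a section of
$T_{\pp^r}(-1)$, whose value at $p\neq y_0$ points along the line from $p$
to $y_0$. By \eqref{eq:tangent}, its pull-back to $G$ is a section of
$\nu^*(T_S\otimes L^{-1})|_G$. By (2), the image of this section in
$N\otimes\nu^*L^{-1}$ is not zero. Hence
\begin{equation}\label{eq:lower}
  \deg N\geq\nu^*L\cdot G>0 .
\end{equation}

\underline{2nd Step:} \emph{The degree of $N$ is concentrated at the
exceptional points.} The normal bundle of $G$ in $X$ is trivialised by
$\partial/\partial v$. Let $\eta\in H^0(G,N)$ be the image of this section
under $d\nu$, and let $\Sigma\subset G$ be the finite set of points lying
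on exceptional curves. Then $\eta$ has no zero outside $\Sigma$, so
\begin{equation}\label{eq:sum}
  \deg N=\sum_{x\in\Sigma}\ord_x\eta .
\end{equation}
By \eqref{eq:lower}, $\Sigma$ is not empty. Each $x\in\Sigma$ lies on an
exceptional curve which dominates $\Gamma$, so \eqref{eq:tangent} gives
$\Gamma\subset\T_{\nu(x)}S$.

Assume now that $\Gamma$ is not a line. Then $\Gamma$ spans a plane
$\Lambda$, and $\T_{\nu(x)}S=\Lambda$ for all $x\in\Sigma$. Fix a non-zero
linear form $z$ vanishing on $\Lambda$. Since $y_0$ is general, $z$ does
not vanish identically on $G$. For the same reason, the tangent line to
$\Gamma$ at $y_0$ contains none of the finitely many points of $S$ blown up
by $\nu$.

\smallskip
\underline{3rd Step:} \emph{For $x\in\Sigma$ we have
$\ord_x\eta<\ord_x(z|_G)$.} Put $p=\nu(x)$. On an affine chart containing
$p$ and $y_0$, choose affine coordinates $s_1,\dots,s_r$ centred at $p$
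such that $\Lambda=\{s_3=\dots=s_r=0\}$ and $z=s_3$. Then $s=(s_1,s_2)$ is
a system of local coordinates on $S$ at $p$, and we regard $z$ as a
function of $s$, with gradient $\nabla z$. Let $y(v)\in\C^2$ parametrise
$\Gamma\subset\Lambda$ near $y_0=y(0)$. The vectors $y(0)$ and $y'(0)$ are
linearly independent, because the tangent line at $y_0$ misses $p$.

By \eqref{eq:tangent}, the function
\[
  P(s,v)=z(s)+\big(y(v)-s\big)\cdot\nabla z(s)
\]
pulls back to zero on a neighbourhood of $x$ in $X$. Differentiating, we
obtain there
\[
  \frac{\partial P}{\partial s_1}\,ds_1+
  \frac{\partial P}{\partial s_2}\,ds_2
  =-\big(y'(v)\cdot\nabla z\big)\,dv .
\]
Along $G$, the left hand side is a holomorphic linear form on $\nu^*T_S$.
The equation shows that it annihilates $T_G$, so that it descends to $N$,
and that its value on $\eta$ is $-y'(0)\cdot\nabla z$. Taking all orders
along $G$, we get
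\[
  \ord_x\eta\leq\ord_x\big(y'(0)\cdot\nabla z\big).
\]

Let $m=\ord_xz\geq1$. Since $P=0$, the function
$(y(0)-s)\cdot\nabla z=-z$ has order $m$. Suppose that
$y'(0)\cdot\nabla z$ has order at least $m$. The vectors $y(0)-s$ and
$y'(0)$ form a basis of $\C^2$ near $x$, so both components of $\nabla z$
have order at least $m$. By the chain rule, the derivative of $z|_G$ then
has order at least $m$. But its order is $m-1$. This contradiction shows
that $\ord_x\eta<m$.

\smallskip
Since $\Sigma\neq\emptyset$, the third step and \eqref{eq:sum} give
\[
  \deg N<\sum_{x\in\Sigma}\ord_x(z|_G)\leq\nu^*L\cdot G,
\]
which contradicts \eqref{eq:lower}.
\end{proof}

\section{Defective Surfaces of Small Degree are Scrolls or Roth Surfaces}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Scrolls and Roth surfaces are triple-point defective by Example
\ref{ex:three}. Conversely, let $(S,L)$ be triple-point defective and not a
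scroll. Take $f:S\to B$, $F$ and $a$ as in Proposition
\ref{prop:fibration}.

We first check that $g(B)<a$. If $2q\leq r+1$, then
$g(B)\leq q\leq\frac{r+1}2<a$. If $M$ is positive, then Lemma
\ref{lem:genus} and $a\geq4$ give
\[
  \tfrac73\big(g(B)-1\big)<r+1\leq2a-1\leq\tfrac73(a-1).
\]

By Riemann--Roch on $B$ we now have $h^0(S,aF)\geq2$. Since
$|L-aF|\neq\emptyset$, there are $z,z'\in V$ such that $z'/z$ is a
non-constant rational function on $B$. On $U$ we trivialise $L$ by $z$, and
we replace $u$ by $z'/z$, which is a function of $u$. These changes
preserve the form \eqref{eq:hyp} of $D$. Now $D(1)=D(u)=0$, so
$\gamma=\alpha=0$. The embedding $x:U\to\C^r=\{z\neq0\}$ therefore
satisfies
\[
  \partial_u(\partial_vx)=-\beta\,\partial_vx ,
\]
and so the direction of $\partial_vx$ depends on $v$ only.

This direction is the point $\xi(p)$ in which the tangent line at $p$ to
the fibre of $f$ meets the hyperplane $z=0$. Thus $\xi$ is a rational map
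on $S$. It is not constant, because the fibres of $f$ are not lines. So it
dominates a curve $\Gamma$, and its fibres are locally the arcs
$v=\text{const}$, which are transversal to the fibres of $f$. By
Proposition \ref{prop:line}, $\Gamma$ is a line.

The projection from $\Gamma$ has zero derivative along a general fibre of
$f$. Hence this fibre lies in a plane through $\Gamma$, and so it meets
$\Gamma$. As distinct fibres are disjoint, $\Gamma$ is contained in $S$ and
dominates $B$. In particular $B\cong\pp^1$.

Let $W\subset V$ be the space of sections vanishing on $\Gamma$, so that
$\dim W=r-1$. Ratios of elements of $W$ are functions on $B$. Hence
$W=z_0\cdot f^*W'$ for some subspace $W'\subseteq H^0(\pp^1,\ko(k))$ and
some section $z_0$ of $L-kF$. Since $\Gamma$ dominates $B$, the section
$z_0$ vanishes on $\Gamma$. As $V$ is the full space $H^0(S,L)$, it follows
that $z_0\cdot f^*H^0(\pp^1,\ko(k))\subseteq W$. Thus
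$W'=H^0(\pp^1,\ko(k))$ and $k=r-2$. So the projection from the line
$\Gamma\subset S$ maps $S$ onto a rational normal curve of degree $r-2$,
and $S$ is a Roth surface.
\end{proof}

For Theorem \ref{thm:nobound} we recall that, by the
Bogomolov--Miyaoka--Yau inequality and the classification of surfaces (see
\cite[Ch.~VI, VII]{BHPV04}), $K^2\leq9\chi$ if $\chi\geq0$ and
$K^2\leq8\chi$ if $\chi\leq0$. For $M$ positive, \eqref{eq:rr} and
\eqref{eq:d} therefore give
\begin{align}
  d&\leq9(r+1)-\tfrac52L\cdot M-M^2&&\text{if }\chi\geq0,\label{eq:b1}\\
  d&\leq4(r+1)+5\chi-M^2&&\text{if }\chi\geq0,\label{eq:b2}\\
  d&\leq4(r+1)+4\chi-M^2&&\text{if }\chi\leq0.\label{eq:b3}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:nobound}]
In all three cases $M$ is positive, and $r\geq5$ by Lemma \ref{lem:A2}. If
$d<\lfloor r^2/4\rfloor$, then all the assertions follow from Theorem
\ref{thm:degree} and Lemma \ref{lem:roth}. So assume that
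$d\geq\lfloor r^2/4\rfloor\geq\frac{r^2-1}4$.

If $\chi<0$, then \eqref{eq:b3} gives $d\leq4r-1$, whence $r\leq15$. Let
$\chi\geq0$. By the Hodge Index Theorem,
$L\cdot M\geq\sqrt d\geq\frac{r-1}2$. So \eqref{eq:b1} gives
\[
  \frac{r^2-1}4\leq9r+8-\frac54(r-1),
  \quad\text{i.e.}\quad r^2-31r-38\leq0 .
\]
Hence $r\leq32$, which proves (b) and (c). In either case
$d\leq9r+8\leq296$, which proves the boundedness statement.

It remains to prove (a). If $p_g\leq1$, then $\chi\leq2$, and
\eqref{eq:b2} and \eqref{eq:b3} give $\frac{r^2-1}4\leq d\leq4r+13$. This
forces $r\leq18$.

Suppose finally that $p_g\geq2$. Choose independent sections
$\omega_0,\omega_1$ of $K$. Since $|M|$ defines a finite morphism, there
are sections $m_0,m_1,m_2$ of $M$ such that $x=m_1/m_0$ and $y=m_2/m_0$ are
local coordinates on $U$. Put $t=\omega_1/\omega_0$, and trivialise $L$ by
$\omega_0m_0$. Then $V$ contains $1,x,y,t,tx,ty$. For $p$ general, the
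sections
\[
  \big(t-t(p)\big)\big(x-x(p)\big)\quad\text{and}\quad
  \big(t-t(p)\big)\big(y-y(p)\big)
\]
have independent quadratic leading forms with the common factor $dt(p)$.
These forms span $A_2$. So $D$ is parabolic, and the arcs $u=\text{const}$
are level curves of $t$. Each of them is contained in the zero set of a
section $t-t(p)\in V$. By Lemma \ref{lem:parabolic}, $S$ is a scroll.
\end{proof}

\begin{remark}\label{rem:compare}
Let $M$ be positive with $M^2>16$, and let $r\geq5$. If $\chi\geq1$, then
$L\cdot M\leq2r$ by \eqref{eq:rr}, and the Hodge Index Theorem gives
$d\leq\frac{4r^2}{17}<\frac{r^2-1}4$. If $\chi\leq-1$, then \eqref{eq:b3}
gives $d\leq4r-17<\frac{r^2-1}4$. If $\chi=0$, it gives $d\leq4r-13$, which
is less than $\frac{r^2-1}4$ for $r\geq12$. This is the comparison with
\cite{CM09} announced in Remark \ref{rem:scope}.
\end{remark}

\begin{remark}\label{rem:sharp}
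Proposition \ref{prop:fibration} and its proof remain valid for any very
ample subspace $V\subseteq H^0(S,L)$, with $r=\dim V-1$. In this generality
its bound is optimal for every even $r=2k\geq6$. To see this, regard
$\pp^2$ as the space of binary quadratic forms and embed it in $\pp^{2k}$
by $Q\mapsto Q^k$. All derivatives of order at most two of this map are
multiples of $Q^{k-2}$ by binary quartics, so they span at most a $\pp^4$.
The image is thus triple-point defective. It has degree $k^2=r^2/4$, and it
carries no fibration. These embeddings are not linearly normal, and we do
not know the optimal bound for complete linear series.
\end{remark}

\end{document}
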